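\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Reversibility, Growth and Amenability]{Reversibility, Growth and Amenability of Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gray and Kambites proved that a finitely generated semigroup of subexponential growth is left amenable if it satisfies the Klawe condition, a weak form of left cancellativity. We replace this hypothesis by the necessary condition of left reversibility, for every semigroup of subexponential growth whose universal group is elementary amenable or linear. For these semigroups left reversibility, the Klawe condition, left amenability and the strong F\o lner condition are all equivalent. We deduce that the equivalence holds with no hypothesis on the universal group in a superpolynomial range of growth, up to $n^{(\log\log n)^\eta}$ for an absolute constant $\eta>0$, and that a failure at growth $\exp(n^\alpha)$ with $\alpha<1/3$ would refute Grigorchuk's gap conjecture. When the universal group is periodic, growth $\exp(o(\sqrt n))$ suffices.
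\end{abstract}

\maketitle

\section{Introduction}

Every group of subexponential growth is amenable. For semigroups, whose amenability has been studied since the work of Day \cite{Day57}, slow growth cannot be enough by itself. A left amenable semigroup must be \textit{left reversible}, meaning that any two right ideals meet, and even finite semigroups can fail this test. It is natural to ask when this is the only obstruction.

Gray and Kambites \cite[Theorem~4.4]{GK} proved that a finitely generated semigroup of subexponential growth is left amenable, and satisfies the strong F\o lner condition of Argabright and Wilde \cite{AW}, provided that it satisfies the \textit{Klawe condition}: whenever $sx=sy$, there is a $t$ with $xt=yt$. This condition is not necessary for left amenability in general. Klawe \cite{Klawe} constructed a left amenable semigroup which is right but not left cancellative, and Takahashi \cite{Takahashi} found a finitely generated one. Gray and Kambites asked whether left reversibility could take the place of the Klawe condition in their theorem, and conjectured that it could not, even for polynomial growth \cite[Conjecture~4.6]{GK}.

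We show that any obstruction has to come from a group. Our main result (Theorem~\ref{thm_main}) concerns finitely generated semigroups of \textit{arbitrary} subexponential growth whose universal group is elementary amenable or linear. It says that for these semigroups left reversibility, the Klawe condition, left amenability and the strong F\o lner condition coincide. When they hold, the largest right cancellative quotient embeds in a virtually nilpotent group. This is a theorem of Milnor--Wolf type in which cancellation on one side is part of the conclusion. The closest earlier structure theorem is Grigorchuk's \cite{Grigorchuk88}, which assumes polynomial growth and cancellation on both sides.

Since the semigroup is only required to grow subexponentially, growth gaps for groups can be carried over to this problem. Using the theorem of Shalom and Tao \cite{ST}, we obtain the four-way equivalence for all finitely generated semigroups whose growth function is at most $n^{(\log\log n)^\eta}$ infinitely often (Theorem~\ref{thm_super}). The polynomial case of this already disproves the conjecture just mentioned. Grigorchuk's gap conjecture would extend the range to $\exp(n^\alpha)$ for every $\alpha<1/3$ (Corollary~\ref{cor_gap}), and for periodic universal groups we reach $\exp(o(\sqrt n))$ directly (Proposition~\ref{prop_periodic}). We do not determine the exact growth threshold for arbitrary universal groups.

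The proof is geometric. After passing to a right cancellative monoid, we give each vertex of the right Cayley graph a \textit{depth}, which measures how far the graph around it resembles that of the universal group. In Section~\ref{sec_depth} we show that subexponential growth forces depth to increase along a large family of paths. The counting used there adapts an argument of Milnor \cite{Milnor}, and is in the spirit of the inverted orbits of Bartholdi and Erschler \cite{BE}. In Section~\ref{sec_sheets} we cut the Cayley graph into \textit{sheets}, each of which embeds in the group. If cancellation fails, left reversibility gives a path which keeps returning to the edge of one sheet, and this turns out to be impossible. Section~\ref{sec_growth} draws the consequences for amenability.

\section{Reversibility, Cancellation and Depth}

In this section we recall the results on amenability that we need, reduce our problem to one about right cancellative monoids, and define depth.

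\subsection{Amenability and the Klawe Condition}
A semigroup $S$ is \textit{left amenable} if $l_\infty(S)$ has a left invariant mean. It satisfies the \textit{strong F\o lner condition} (SFC) if for each finite $H\subseteq S$ and $\epsilon>0$ there is a finite non-empty $F\subseteq S$ with $|F\setminus sF|\leq\epsilon|F|$ for all $s\in H$. SFC implies left amenability \cite[Theorem~1]{AW}, which implies left reversibility \cite[Proposition~1.23]{Paterson}.

Let $S^1$ denote $S$ with an identity adjoined. Given a finite generating set, let $\gamma_S(n)$ be the number of elements of $S^1$ which are products of at most $n$ generators. This function is submultiplicative, so $n^{-1}\log\gamma_S(n)$ converges. The growth is \textit{subexponential} if the limit is $0$.

\begin{theorem}[{\cite[Theorem~4.4]{GK}}]\label{thm_gk}
The Klawe condition implies SFC for finitely generated semigroups of subexponential growth.
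\end{theorem}

Write $x\cong y$ if $xt=yt$ for some $t$. On a left reversible semigroup this is a congruence with right cancellative quotient \cite[Proposition~1.24]{Paterson}.

\subsection{The Universal Group}
The \textit{universal group} of $S$ is the group $G$ obtained by reading a presentation of $S$ as a group presentation. Suppose that $S$ is finitely generated, left reversible and of subexponential growth. Then $M=S^1/\mathord{\cong}$ is a right cancellative monoid with the same three properties and the same universal group. If the natural map $\pi:M\to G$ is injective, then $S/\mathord{\cong}$ embeds in $G$. In that case $S$ also satisfies the Klawe condition, since $sx=sy$ forces $x$ and $y$ to have the same image in $G$.

Accordingly, until the end of Section~\ref{sec_sheets}, \textit{$M$ is a right cancellative, left reversible monoid of subexponential growth, generated by a finite set $A$.} We write $\pi:M\to G$ for the map to its universal group, and put $T=\pi(M)$. For $x\in M$ and $g\in G$, let $|x|$ and $|g|$ be the word lengths with respect to $A$ and $\pi(A)^{\pm1}$ respectively. Let $B_r$ be the ball of radius $r$ in $G$. For $E\subseteq M$, let $E^n$ be the set of products of $n$ elements of $E$, and let $E^*=\bigcup_{n\geq0}E^n$.

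\begin{lemma}\label{lem_basic}
The following hold.
\begin{itemize}
\item[(i)] Any finitely many left ideals of $M$ have a common element.
\item[(ii)] $\pi(x)=\pi(y)$ if and only if $sx=sy$ for some $s\in M$.
\item[(iii)] $G=TT^{-1}=T^{-1}T$, and for each finite $F\subseteq G$ there is $t\in T$ with $tF\subseteq T$.
\item[(iv)] If $\pi(x)=\pi(y)$ and $q\in M$, then there are $t,x',y'\in M$ with $xt=qx'$, $yt=qy'$ and $\pi(x')=\pi(y')$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $x,y\in M$. By subexponential growth, two different words of the same length in $x$ and $y$ have the same value. Cancelling their longest common suffix shows that $Mx$ meets $My$, and (i) follows.

The condition ``$sx=sy$ for some $s$'' therefore defines a congruence with left cancellative quotient. This quotient is also right cancellative, because $M$ is, and it is reversible on both sides. By Ore's theorem \cite[Section~1.10]{CP} it embeds in a group of fractions, which must be $G$. This gives (ii) and the first part of (iii). For the second part, use (i) to find a common left denominator for $F$.

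For (iv), choose $t_1$ with $xt_1\in qM$ and then $t_2$ with $yt_1t_2\in qM$, and put $t=t_1t_2$.
\end{proof}

\subsection{Depth}
By an \textit{$M$-set} we mean a set on which $M$ acts on the right \textit{by injective maps}. The monoid $M$ is itself an $M$-set. Words over $A\cup A^{-1}$ act partially on any $M$-set, where $\omega a^{-1}$ is the preimage of $\omega$ under $a$ if there is one.

The \textit{depth} $d(\omega)$ of a point $\omega$ is the supremum of the integers $r\geq0$ such that, for words $w$ over $A\cup A^{-1}$ of length at most $r$, the point $\omega w$ is always defined and depends only on the value $g$ of $w$ in $G$. We then denote this point by $\omega\cdot g$. Clearly $\omega x=\omega\cdot\pi(x)$ if $|x|\leq d(\omega)$, and $(\omega\cdot g)\cdot h=\omega\cdot gh$ if $|g|+|h|\leq d(\omega)$. So any fixed identity between products in $G$ is valid at all sufficiently deep points. We shall use this without comment.

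\begin{lemma}\label{lem_depth}
Let $\omega$ be a point of an $M$-set, and let $x\in M$.
\begin{itemize}
\item[(i)] $d(\omega x)\geq d(\omega)-|x|$ and $d(\omega)\geq d(\omega x)-|x|$.
\item[(ii)] $d(\omega x)\geq d(x)$.
\item[(iii)] Suppose that elements $x_g\in M$ $(g\in B_r)$ satisfy $x_1=x$, and that $\omega x_ga=\omega x_h$ whenever $a\in A$ and $g,h\in B_r$ with $h=g\pi(a)$. Then $d(\omega x)\geq r$.
\item[(iv)] $M$ contains elements of arbitrarily large depth.
\end{itemize}
\end{lemma}
\begin{proof}
Moving by one letter $a^{\pm1}$ lowers depth by at most $1$, which gives (i). The map $y\mapsto\omega y$ carries labelled paths in $M$ to paths with the same labels, which gives (ii). In (iii), induction on length shows that a word of length at most $r$ with value $g$ takes $\omega x$ to $\omega x_g$.

For (iv), choose $x$ with $\pi(x)B_r\subseteq T$, and choose $x_g$ with $\pi(x_g)=\pi(x)g$ and $x_1=x$. By Lemma~\ref{lem_basic}(ii), each equation in (iii) holds for all $\omega$ in some left ideal of $M$. By Lemma~\ref{lem_basic}(i), some $\omega$ satisfies them all.
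\end{proof}

\section{Growth and the Persistence of Depth}\label{sec_depth}

In this section and the next \textit{we assume that $G$ is virtually nilpotent}. Our aim here is to show that depth is preserved, and eventually grows, under multiplication by any finite subset of a certain ideal of $M$.

\subsection{Steering}\label{sec_steer}
Put $H_0=G$, let $H_1$ be a nilpotent normal subgroup of finite index, and put $H_{i+1}=[H_i,H_1]$ for $i\geq1$. Fix $c\geq1$ with $H_c=1$. Each $H_i$ is finitely generated and normal in $G$. Also $H_1$ centralises $H_i/H_{i+1}$, so each element of this factor has finitely many conjugates in $G/H_{i+1}$. We can therefore choose finite symmetric generating sets $Y_i$ of $H_i$, containing $1$, such that $Y_iH_{i+1}$ is invariant under conjugation by $G$ for $i<c$. We arrange that $\pi(A)\subseteq Y_0$, and we let $\mu\geq1$ bound the lengths of the elements of all the $Y_i$.

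Choose $t_0\in T$ with $t_0Y_i\subseteq T$ for all $i$, and define a decreasing sequence of non-empty ideals of $M$ by
\[
I_l=\pi^{-1}\bigl(T(t_0T)^l\bigr)\qquad(l\geq0).
\]
Let $e\in I_{l+1}$ and $y\in Y_i$, where $i<c$. Write $\pi(e)=ut_0v$ with $u\in T$ and $v\in\pi(I_l)$, and choose $y'\in Y_i\cap vyv^{-1}H_{i+1}$. Then $u(t_0y')v$ lies in $\pi(I_l)$. Hence
\begin{equation}\label{eq_perturb}
\text{there is $e'\in I_l$ with }\pi(e')\in\pi(e)yH_{i+1}.
\end{equation}
For a finite set $E\subseteq I_{l+1}$, we write $E'$ for a finite subset of $I_l$ which contains $E$ and contains such an $e'$ for every choice of $e\in E$, $i$ and $y$.

\begin{lemma}\label{lem_steer}
Let $E\subseteq I_1$ be finite and let $g\in G$. For all sufficiently large $k$ and all $x\in E^k$, both $\pi(x)g$ and $g\pi(x)$ belong to $\pi(E'^k)$.
\end{lemma}
\begin{proof}
We prove this modulo $H_i$ by induction on $i$, the case $i=0$ being trivial. First let $h$ be a product of $m$ elements of $Y_i$, and let $x\in E^k$ with $k\geq m$. Modulo $H_{i+1}$ the set $Y_i$ is invariant under conjugation. So in either of the products $\pi(x)h$ and $h\pi(x)$, we can move the $m$ factors of $h$ until they stand immediately after $m$ different letters of $x$. By \eqref{eq_perturb}, both products lie in $\pi(E'^k)H_{i+1}$.

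Now suppose that the statement holds modulo $H_i$ for words of length $k_0$, and write $x=x_1x_2$ with $x_2\in E^{k_0}$. Then $\pi(x_2)g=h\pi(x_2')$, where $x_2'\in E'^{k_0}$ and $h$ lies in a fixed finite subset of $H_i$. If $x_1$ has enough letters then it absorbs $h$ modulo $H_{i+1}$, by the first paragraph. For $g\pi(x)$, argue in the same way with the first $k_0$ letters of $x$.
\end{proof}

This subsection has used only that $\pi$ is a homomorphism to a finitely generated virtually nilpotent group and that Lemma~\ref{lem_basic}(iii) holds. We shall apply it in that generality in Section~\ref{sec_growth}.

\subsection{Checkpoints}
For a word $w=e_1\cdots e_n$ over a subset of $M$, we write $w_j=e_1\cdots e_j$. The next lemma says that depth can be lost along $w$ only at a sparse set of positions, and that this set does not depend on the starting point.

\begin{lemma}\label{lem_check}
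Let $E\subseteq I_1$ be finite and let $r\geq0$. There are constants $R\geq r$, $k$ and $\lambda$ with the following property. For each word $w=e_1\cdots e_n$ over $E$ there is a set $J\subseteq\{0,\dots,n\}$ with
\[
|J|\leq 2k\bigl(1+\log_2\gamma_M(\lambda n)\bigr)=o(n)
\]
such that, for every point $\omega$ of every $M$-set and every $i\leq n$, if $d(\omega w_j)\geq R$ for all $j\in J$ with $j\leq i$, then $d(\omega w_i)\geq r$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem_steer}, there is $k\geq1$ such that $\pi(x)B_r$ and $B_r\pi(x)$ lie in $T$ for all $x\in E^k$. For $x,z\in E^k$ and $g\in B_r$, choose $x_g,z^g\in M$ with
\[
\pi(x_g)=\pi(x)g,\qquad \pi(z^g)=g^{-1}\pi(z),\qquad x_1=x.
\]
If $g$ and $h=g\pi(a)$ lie in $B_r$, where $a\in A$, then $x_gaz^h$ and $x_hz^h$ both have image $\pi(xz)$. Let $\lambda$ be an integer which exceeds $r$, the lengths of all these elements, and $2k|e|$ for all $e\in E$. Put $R=2\lambda$.

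For $k\leq i\leq n-k$, let $X_i=e_{i-k+1}\cdots e_{i+k}$. Say that $\omega$ \textit{passes at $i$} if
\[
\omega w_{i-k}u=\omega w_{i-k}X_i\quad\text{for all $u\in M$ with $|u|\leq\lambda$ and $\pi(u)=\pi(X_i)$.}
\]
If $d(\omega w_i)\geq R$, then $d(\omega w_{i-k})\geq\lambda$, and so $\omega$ passes at $i$. If $\omega$ passes at $i$, then write $X_i=xz$ with $x$ and $z$ its two halves. Cancelling $z^h$ and applying Lemma~\ref{lem_depth}(iii) to $\omega w_{i-k}$ gives $d(\omega w_i)\geq r$.

Let $J_0$ be the set of those $i$ which are the first position at which some point of some $M$-set fails to pass. Let $J$ consist of $J_0$ together with all $i<k$ and all $i>n-k$. The previous paragraph shows that $J$ has the required effect on depth, so it remains to bound $|J_0|$.

Choose $i_1<\dots<i_m$ in $J_0$, at least $2k$ apart, with $m\geq|J_0|/(2k)$. For each $l$, choose a point $\omega_l$ which first fails at $i_l$, and an element $u_l$ witnessing the failure. Replacing any selection of the disjoint blocks $X_{i_l}$ of $w$ by the corresponding $u_l$ gives $2^m$ products, each of length at most $\lambda n$. We claim that they are distinct.

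If two were equal, take the last $l$ at which the selections differ, and cancel on the right to get $vu_l=v'X_{i_l}$. Here $v$ and $v'$ arise from $w_{i_l-k}$ by replacing earlier blocks. Since $\omega_l$ passes at all earlier positions, $\omega_lv=\omega_lv'=\omega_lw_{i_l-k}$. This contradicts the choice of $u_l$. Thus $2^m\leq\gamma_M(\lambda n)$.
\end{proof}

\subsection{Persistence of Depth}
We now play the two lemmas against each other. Replacing letters of $E$ by letters of $E'$ gains room at a linear rate in the direction of $H_i/H_{i+1}$, whereas losses occur at only $o(n)$ positions.

\begin{proposition}\label{prop_persist}
Let $E\subseteq I_{c+1}$ be finite and non-empty.
\begin{itemize}
\item[(i)] There is $r_0$ such that $d(\omega)\geq r_0$ implies $\min_{w\in E^n}d(\omega w)\to\infty$ as $n\to\infty$.
\item[(ii)] For each $r$ there is $r'$ such that $d(\omega)\geq r'$ implies $d(\omega w)\geq r$ for all $w\in E^*$.
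\end{itemize}
\end{proposition}
\begin{proof}
A \textit{$Y_i$-step} is a move from a point $\xi$ of depth at least $\mu$ to a point $\xi\cdot y$ with $y\in Y_i$. Let $d_i(\omega)$ be the least depth of a point which can be reached from $\omega$ by zero or more $Y_i$-steps. We prove the following by induction on $i$, with constants uniform over all $M$-sets.
\begin{quote}
$(P_i)$\; For each finite $E\subseteq I_{i+1}$ there is $r_0$ such that, for each $r$ and all sufficiently large $n$, if $d_i(\omega)\geq r_0$ and $w\in E^n$ then $d(\omega w)\geq r$.
\end{quote}
Since $d_c=d$, the statement $(P_c)$ gives (i). It also gives (ii), because short words are dealt with by Lemma~\ref{lem_depth}(i).

If $d_0(\omega)\geq\mu$, then each generator permutes the set of points reachable from $\omega$ by $Y_0$-steps. Each such point is therefore in the image of every element of $M$, and has infinite depth by Lemma~\ref{lem_depth}(ii) and (iv). This proves $(P_0)$.

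Assume $(P_i)$, where $i<c$. Let $E\subseteq I_{i+2}$ be finite, so that $E'\subseteq I_{i+1}$, and write $K=H_{i+1}$. For real $m\geq0$, let $U_m(\omega)$ be the set of points reachable from $\omega$ using any number of $Y_{i+1}$-steps and at most $m$ $Y_i$-steps, in any order. Let $\delta_m(\omega)$ be the least depth of a point in $U_m(\omega)$. Thus $\delta_0=d_{i+1}$.

\smallskip
\noindent\textit{Step 1: moving the sets $U_m$.} For $e\in E'$, $y\in Y_i$ and $z\in Y_{i+1}$ we have $\pi(e)z\in K\pi(e)$, $\pi(e)y\in KY_i\pi(e)$ and $yz\in Ky$. If $e\in E$, then also $\pi(e)y\in K\pi(E')$. So there is $r_0\geq\mu$ such that every $\xi$ of depth at least $r_0$ satisfies
\begin{equation}\label{eq_local}
\begin{gathered}
(\xi e)\cdot z\in U_0(\xi)e,\qquad(\xi e)\cdot y\in U_1(\xi)e,\qquad(\xi\cdot y)\cdot z\in U_0(\xi)\cdot y,\\
(\xi e)\cdot y\in U_0(\xi)E'\quad\text{if }e\in E.
\end{gathered}
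\end{equation}
Increase $r_0$ so that it also serves in $(P_i)$ for $E'$. Following a path one step at a time, we deduce that for $e\in E'$,
\begin{equation}\label{eq_move}
\delta_m(\omega)\geq r_0\ \Longrightarrow\ U_m(\omega e)\subseteq U_m(\omega)e\ \text{ and }\ \delta_{m+1}(\omega)\geq\delta_m(\omega)-\mu.
\end{equation}

Now put $\Omega_j=U_0(\omega)E'^j$. We claim that if all points of $\Omega_0,\dots,\Omega_n$ have depth at least $r_0$, then
\begin{equation}\label{eq_spread}
U_n(\omega w)\subseteq\Omega_n\qquad\text{for all }w\in E^n.
\end{equation}
By \eqref{eq_local} and induction, each of these sets $\Omega_j$ is closed under $Y_{i+1}$-steps. Suppose that $U_j(\omega w_j)\subseteq\Omega_j$, where $j<n$. Then \eqref{eq_move} gives $U_j(\omega w_{j+1})\subseteq\Omega_je_{j+1}$. By the last line of \eqref{eq_local}, a further $Y_i$-step from this set stays in $\Omega_{j+1}$. Hence $U_{j+1}(\omega w_{j+1})\subseteq\Omega_{j+1}$, which proves the claim.

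\smallskip
\noindent\textit{Step 2: a finite form of $(P_i)$.} For each $r$ there are positive integers $k(r)$ and $L(r)$ such that
\begin{equation}\label{eq_compact}
\delta_{L(r)}(\omega)\geq r_0\ \Longrightarrow\ d(\omega w)\geq r\ \text{ for all }w\in E'^{k(r)}.
\end{equation}
Indeed, take $k(r)$ to be a length for which $(P_i)$ applies to $E'$ and $r$. If no $L(r)$ works, choose a pointed $M$-set violating \eqref{eq_compact} for each value of $L$, and form a non-principal ultraproduct. This is again an $M$-set. The assertion that a given word is defined at the base point, and leads to a point of at least a given depth, is first order. So the base point has $d_i(\omega)\geq r_0$, but $d(\omega w)<r$ for some $w\in E'^{k(r)}$. This contradicts $(P_i)$.

\smallskip
\noindent\textit{Step 3: losses are sublinear.} Let $R$ be given by Lemma~\ref{lem_check} for $E'$ and $r_0$. Put $k=k(R)$, $L=L(R)$ and $R'=R+k\max_{e\in E'}|e|$. We claim that for all sufficiently large $n$,
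\begin{equation}\label{eq_survive}
\delta_{n/4}(\omega)\geq R'\ \Longrightarrow\ d(\omega w)\geq r_0\ \text{ for all }w\in E'^j\text{ and }j\leq n.
\end{equation}
Fix a word $w$ of length $n$ over $E'$, and let $J$ be given by Lemma~\ref{lem_check}. For large $n$ we have $L|J|\leq n/4$, so the numbers
\[
m_t=n/4-L\,|J\cap[0,t]|
\]
are non-negative. It suffices to show, by induction on $t$, that $d(\xi w_t)\geq r_0$ for all $\xi\in U_{m_t}(\omega)$. By Lemma~\ref{lem_check}, we need only check that $d(\xi w_j)\geq R$ for $j\in J$ with $j\leq t$.

If $j<k$, this follows from $d(\xi)\geq R'$. If $j\geq k$, then for every $l\leq j-k$ we have $m_t+L\leq m_l$, so that $U_L(\xi)\subseteq U_{m_l}(\omega)$. By the inductive hypothesis, all points of $U_L(\xi)w_l$ have depth at least $r_0$. Repeated use of \eqref{eq_move} gives $\delta_L(\xi w_{j-k})\geq r_0$, and then \eqref{eq_compact} gives $d(\xi w_j)\geq R$.

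\smallskip
\noindent\textit{Step 4: gains are linear.} We claim that for each $r$ and all sufficiently large $n$,
\begin{equation}\label{eq_gain}
\delta_{n/3}(\omega)\geq R'\ \Longrightarrow\ \delta_n(\omega w)\geq r\ \text{ for all }w\in E^n.
\end{equation}
Take $n\geq\max(12L(r),k(r))$, large enough for \eqref{eq_survive}. Then \eqref{eq_survive} applies to every point of $U_{L(r)}(\omega)$. In particular, all points of $\Omega_0,\dots,\Omega_n$ have depth at least $r_0$. Moreover, repeated use of \eqref{eq_move} shows that $\delta_{L(r)}\geq r_0$ on $\Omega_{n-k(r)}$. By \eqref{eq_compact}, all points of $\Omega_n$ have depth at least $r$. Now apply \eqref{eq_spread}.

\smallskip
\noindent\textit{Step 5: iteration.} Choose $n_1\geq1$ so that \eqref{eq_gain} holds with $r=R'$ for all $n\geq n_1$. Suppose that $d_{i+1}(\omega)\geq R'+n_1\mu$. By \eqref{eq_move}, we have $\delta_{n_1}(\omega)\geq R'$. We claim that $\delta_{n/3}(\omega w)\geq R'$ for all $n\geq n_1$ and $w\in E^n$.

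For $n\leq3n_1$ this follows from \eqref{eq_gain}. For larger $n$, split $w=w'w''$ into words of lengths $n'=\lceil n/2\rceil$ and $n''=\lfloor n/2\rfloor$. By induction, $\delta_{n''/3}(\omega w')\geq\delta_{n'/3}(\omega w')\geq R'$. So \eqref{eq_gain} gives $\delta_{n''}(\omega w)\geq R'$, and the claim follows since $n''\geq n/3$.

Finally, the same splitting and \eqref{eq_gain} show that, for any $r$, we have $d(\omega w)\geq r$ once $n$ is large enough in terms of $r$. This proves $(P_{i+1})$.
\end{proof}

\section{Sheets and Left Cancellativity}\label{sec_sheets}

In this section we show that $\pi$ is injective. From now on, all points are elements of $M$.

Fix $p\in I_{c+2}$. Replacing $p$ by a power, we may assume that $\bar p=\pi(p)$ lies in $H_1$. Let
\[
D=\{\omega\in M\mid d(\omega p^j)\to\infty\text{ as }j\to\infty\}.
\]
By Proposition~\ref{prop_persist}(i), $D$ contains all sufficiently deep points. Our first task is to divide $D$ into pieces which embed in $G$.

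\begin{proposition}\label{prop_sheets}
There is an equivalence relation $\sim$ on $D$ such that
\begin{itemize}
\item[(i)] $\omega\sim\omega p$ for all $\omega\in D$;
\item[(ii)] $\omega\sim\omega a$ for all $a\in A$ and all sufficiently deep $\omega$;
\item[(iii)] $\pi$ is injective on each equivalence class.
\end{itemize}
\end{proposition}
\begin{proof}
For large $r$, let $\sim_{i,r}$ be the equivalence relation on $D$ generated by the pairs $(\omega,\omega p)$ with $\omega\in D$, and the pairs $(\omega,\omega\cdot y)$ with $y\in Y_i$ and $d(\omega)\geq r$. For fixed $r$ and $h\in H_i$, we have $\omega\sim_{i,r}\omega\cdot h$ whenever $\omega$ is deep enough. We show by downward induction on $i$ that, for large $r$, the relation $\sim_{i,r}$ is independent of $r$ and $\pi$ is injective on its classes. The case $i=0$ is the proposition.

If $i=c$, then $\omega$ and $\omega'$ are related exactly when $\omega p^j=\omega'p^l$ for some $j$ and $l$. If also $\pi(\omega)=\pi(\omega')$, then $\bar p^{\,j}=\bar p^{\,l}$. For large $n$ the point $\omega p^n$ is deep, so $\omega p^{n+l}=\omega p^{n+j}=\omega'p^{n+l}$. Hence $\omega=\omega'$.

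Now assume the statement for $i+1$. Write $\approx$ for the resulting relation, $[\omega]$ for the $\approx$-class of $\omega$, and $K$ for $H_{i+1}$. We construct an action of $H_i$ on $D/\mathord{\approx}$.

Fix $h\in H_i$. Since $\bar p\in H_1$, we have $\bar ph=h\kappa\bar p$ for some $\kappa\in K$. So for all sufficiently deep $\omega$ and all $y\in Y_{i+1}$,
\begin{align}
(\omega p)\cdot h&=\bigl((\omega\cdot h)\cdot\kappa\bigr)p\approx\omega\cdot h,\label{eq_alpha}\\
(\omega\cdot y)\cdot h&=(\omega\cdot h)\cdot(h^{-1}yh)\approx\omega\cdot h.\label{eq_beta}
\end{align}
By \eqref{eq_alpha}, for each $\omega\in D$ the class $[(\omega p^j)\cdot h]$ is eventually independent of $j$. Call it $F_h(\omega)$. By \eqref{eq_alpha} and Proposition~\ref{prop_persist}(ii), we have $F_h(\omega)=[\omega\cdot h]$ whenever $\omega$ is deep enough in terms of $h$.

Clearly $F_h(\omega p)=F_h(\omega)$, and \eqref{eq_beta} gives $F_h(\omega\cdot y)=F_h(\omega)$ for all sufficiently deep $\omega$. Such pairs generate $\approx$, however high the threshold on depth is set. So $F_h$ induces a map on $D/\mathord{\approx}$. Every class contains arbitrarily deep points, and evaluating at these shows that the induced maps form a right action of $H_i$.

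For large $r$, each generating pair of $\sim_{i,r}$ joins two $\approx$-classes in the same orbit. Conversely, $\approx$ is contained in $\sim_{i,r}$, since it is generated by pairs $(\omega,\omega p)$ and by $Y_{i+1}$-steps of arbitrarily high depth. Also $\omega\sim_{i,r}\omega\cdot h$ for sufficiently deep $\omega$. Thus, for large $r$, two points are related by $\sim_{i,r}$ exactly when their $\approx$-classes lie in the same orbit. This condition is independent of $r$.

Finally, suppose that $\omega$ and $\omega'$ are so related and that $\pi(\omega)=\pi(\omega')$. For some $h\in H_i$ and all large $j$ we have $\omega'\approx(\omega p^j)\cdot h$. The image of a $\approx$-class lies in a single left coset of the subgroup $K\langle\bar p\rangle$, so $h\in K\langle\bar p\rangle$. It follows that $\xi\cdot h\approx\xi$ for all sufficiently deep $\xi$. Hence $\omega'\approx\omega$, and the inductive hypothesis gives $\omega'=\omega$.
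\end{proof}

We can now use the left reversibility of $M$ in earnest.

\begin{theorem}\label{thm_cancel}
Let $M$ be a finitely generated, right cancellative, left reversible monoid of subexponential growth. If its universal group $G$ is virtually nilpotent, then $M$ embeds in $G$.
\end{theorem}
\begin{proof}
Let $P\subseteq I_{c+1}$ be the set $E'$ associated with $E=\{p\}$. By Lemma~\ref{lem_depth} and Propositions~\ref{prop_persist}(ii) and~\ref{prop_sheets}(ii), we can choose $s\in M$ so deep that
\begin{equation}\label{eq_cone}
\omega su\in D\quad\text{and}\quad\omega su\sim\omega s\qquad\text{for all }\omega\in M\text{ and }u\in P^*.
\end{equation}
Define an equivalence relation on the whole of $M$ by declaring that $\omega\equiv\omega'$ if $\omega s\sim\omega's$, and call its classes \textit{sheets}. By right cancellativity, $\pi$ is injective on each sheet. Since $d(\omega sp^j)\geq d(sp^j)\to\infty$, for large $j$ we have $\omega sp^js\sim\omega sp^j\sim\omega s$. In other words,
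\begin{equation}\label{eq_inside}
\omega sp^j\equiv\omega\qquad\text{for all }\omega\in M\text{ and all }j\geq j_0,
\end{equation}
where $j_0\geq1$ does not depend on $\omega$.

By Lemma~\ref{lem_steer}, there are $k$ and elements $u_a\in P^k$ $(a\in A)$ with $\pi(su_a)=\pi(asp^k)$. Put
\[
N=\{\omega\in M\mid\omega su_a\neq\omega asp^k\text{ for some }a\in A\}.
\]
Depth is bounded on $N$. If $\omega\notin N$, then \eqref{eq_cone} gives $\omega s\sim\omega su_a=\omega asp^k\sim\omega as$, so $\omega\equiv\omega a$ for all $a\in A$. Thus a directed path in the right Cayley graph can leave its sheet only at a point of $N$. If $N$ is empty then $M$ is a single sheet, and we are done. So suppose that $\omega_0\in N$.

Put $q=sp^{j_0}$, which lies in $I_{c+2}$. For each $a\in A$, Lemma~\ref{lem_basic}(iv) provides $t_a,x_a,y_a\in M$ with
\[
su_at_a=qx_a,\qquad asp^kt_a=qy_a,\qquad\pi(x_a)=\pi(y_a).
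\]
Let $C$ bound the lengths of all the $x_a$ and $y_a$. If $\omega\in N$, then right cancellativity gives $\omega qx_a\neq\omega qy_a$ for some $a$. These two points have the same image in $G$, so they cannot both lie in the sheet of $\omega q$. Hence some directed path of length at most $C$ from $\omega q$ meets $N$. Stopping at the first such meeting, and using \eqref{eq_inside}, we find $z$ with
\[
|z|\leq C,\qquad\omega qz\in N,\qquad\omega qz\equiv\omega q\equiv\omega.
\]
Let $E=\{qz\mid|z|\leq C\}$, a finite subset of $I_{c+2}$. Repeating this construction gives $e_1,e_2,\ldots\in E$ such that all the points $\omega_n=\omega_0e_1\cdots e_n$ lie in $N$ and in the sheet of $\omega_0$.

Now put $\xi=\omega_0sp^j$, where $j\geq j_0$. Apply Proposition~\ref{prop_persist}(ii) to $E'\subseteq I_{c+1}$. If $j$ is large enough, then every point within directed distance $\max_{e\in E'}|e|$ of $\xi E'^*$ is too deep to lie in $N$. So $\xi E'^*$ is disjoint from $N$ and lies in the sheet of $\xi$, which is the sheet of $\omega_0$ by \eqref{eq_inside}.

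Apply Lemma~\ref{lem_steer} with $g=\pi(\xi)^{-1}\pi(\omega_0)$. For large $n$, it gives $u\in E'^n$ with $\pi(\omega_n)=\pi(\xi u)$. Since $\omega_n$ and $\xi u$ lie in the same sheet, they are equal. But one belongs to $N$ and the other does not, a contradiction.
\end{proof}

\section{Growth and Amenability}\label{sec_growth}

In this section we weaken the hypothesis on the universal group, and then show that slow enough growth removes the need for it.

\subsection{Elementary Amenable and Linear Groups}
We shall use the following theorem of Okni\'nski and Salwa \cite{OS}: a finitely generated semigroup of invertible matrices over a field which has no free subsemigroup of rank $2$ generates a virtually nilpotent group. This applies in particular inside virtually polycyclic groups, since they are linear \cite[Chapter~5]{Segal}.

The next result adapts arguments of Milnor \cite{Milnor}, Rosset \cite{Rosset} and Chou \cite{Chou}. Some care is needed, because we are given no bound on the growth of the group itself.

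\begin{proposition}\label{prop_ea}
Let $G$ be a group generated by a finitely generated submonoid $T$ of subexponential growth.
\begin{itemize}
\item[(i)] If $K$ is a normal subgroup with $G/K$ virtually nilpotent, then $K$ is finitely generated.
\item[(ii)] If $G$ is elementary amenable, then it is virtually nilpotent.
\end{itemize}
\end{proposition}
\begin{proof}
The proof of Lemma~\ref{lem_basic}(i) applies to $T$ on both sides, so $G=TT^{-1}=T^{-1}T$. We use the notation of Section~\ref{sec_steer} for the map $T\to G/K$, and write $\tilde H_i$ for the preimage of $H_i$ in $G$.

For $x,y\in T$, put $\beta_j=x^j(yx^{-1})x^{-j}$. For some $n$, two different words of length $n$ in $x$ and $y$ are equal. So two different products $\beta_0^{\epsilon_0}\cdots\beta_{n-1}^{\epsilon_{n-1}}$ with $\epsilon_j\in\{0,1\}$ are equal. The last position at which they differ expresses some $\beta_j$ in terms of earlier ones, and the first expresses some $\beta_j$ in terms of later ones. Conjugating these expressions by powers of $x$ shows that $\beta_0,\dots,\beta_{n-1}$ generate $\langle\beta_j\mid j\in\mathbb Z\rangle$.

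Let $q\in I_1$. We claim that every finite subset of $K$ lies in a finitely generated subgroup of $K$ normalised by $q$. It suffices to treat one element $\kappa=uv^{-1}$, where $u,v\in T$. By Lemma~\ref{lem_steer}, there are $m\geq1$ and $t\in T$ with $vt\in q^mK$. Then $utq^{-m}$ and $vtq^{-m}$ lie in $K$, and $\kappa=(utq^{-m})(vtq^{-m})^{-1}$. By the previous paragraph, the conjugates of these two elements by powers of $q^m$ generate a finitely generated group. The same is then true for powers of $q$, which proves the claim.

Next, suppose that $K\leq L\trianglelefteq L'=\langle L,q\rangle$, where $q\in I_1$ and $L'$ is finitely generated. We show that $L$ is finitely generated. We may assume that $L'/L$ is infinite cyclic. Choose a finite set $F\subseteq L$ which generates $L$ modulo $K$ and satisfies $L'=\langle F,q\rangle$. By the claim, there is a finitely generated subgroup $K_0\leq K$, normalised by $q$, with $q^{\pm1}Fq^{\mp1}\subseteq\langle F,K_0\rangle$. Then $q$ normalises $\langle F,K_0\rangle$, so this group is $L$.

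Choose $p\in I_2\cap\tilde H_1$. Starting from $K$, adjoin $p$. Then, for $i=c-1,\dots,1$ in turn, use \eqref{eq_perturb} to adjoin an element of $I_1\cap py\tilde H_{i+1}$ for each $y\in Y_i$, one at a time. Since $\langle\tilde H_i,p\rangle/\tilde H_{i+1}$ is abelian, each group in this chain is normal in the next. The last group is $\tilde H_1$, which has finite index in $G$ and so is finitely generated. Descending the chain proves (i).

For (ii), let $\mathcal C$ be the class of groups $X$ with the following property: whenever $G$ is as in the proposition, and has a normal subgroup $K$ which embeds in $X$ with $G/K$ virtually nilpotent, then $G$ is virtually nilpotent. The class $\mathcal C$ contains the trivial group, and by (i) it is closed under directed unions.

Suppose that $X$ has a normal subgroup $X_0\in\mathcal C$ with finite or abelian quotient, and let $G$ and $K\leq X$ be as above. As $K$ is finitely generated, it has a characteristic subgroup $K_0\leq X_0$ with $K/K_0$ finite or abelian. Then $G/K_0$ is virtually polycyclic, so it is virtually nilpotent by the theorem of Okni\'nski and Salwa. Since $X_0\in\mathcal C$, the group $G$ is virtually nilpotent. Hence $X\in\mathcal C$.

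Now, as in \cite{Osin}, consider the groups $Q$ such that every group having a normal subgroup in $\mathcal C$ with quotient $Q$ lies in $\mathcal C$. They include the finite and abelian groups, and their class is closed under extensions and directed unions. By \cite[Proposition~2.2]{Chou}, they include all elementary amenable groups. So $\mathcal C$ contains all elementary amenable groups, and taking $K=G$ proves (ii).
\end{proof}

This brings us to the main theorem.

\begin{theorem}\label{thm_main}
Let $S$ be a finitely generated semigroup of subexponential growth whose universal group is elementary amenable or linear. Then the following are equivalent:
\begin{itemize}
\item[(i)] $S$ is left reversible;
\item[(ii)] $S$ satisfies the Klawe condition;
\item[(iii)] $S$ satisfies the strong F\o lner condition;
\item[(iv)] $S$ is left amenable.
\end{itemize}
If they hold, then $S/\mathord{\cong}$ embeds in a virtually nilpotent group.
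\end{theorem}
\begin{proof}
Theorem~\ref{thm_gk} shows that (ii) implies (iii), and the implications from (iii) to (iv) and from (iv) to (i) hold in all semigroups. Suppose that (i) holds. The image of $S^1$ in the universal group $G$ has subexponential growth. So $G$ is virtually nilpotent, by Proposition~\ref{prop_ea} or by the theorem of Okni\'nski and Salwa. By Theorem~\ref{thm_cancel}, the monoid $S^1/\mathord{\cong}$ embeds in $G$. This gives (ii) and the final assertion.
\end{proof}

Since finitely generated virtually nilpotent groups have polynomial growth, we also obtain a growth alternative.

\begin{corollary}
A finitely generated, right cancellative, left reversible semigroup whose universal group is elementary amenable or linear either has exponential growth, or is cancellative and has polynomial growth.
\end{corollary}

\subsection{Superpolynomial Growth}
To use growth gaps for groups, we must bound the growth of the universal group. The following lemma is an averaging argument of the kind used by Coulhon and Saloff-Coste \cite{CSC}.

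\begin{lemma}\label{lem_transfer}
Let $S$ be a finitely generated semigroup, and let $B_m$ be the ball of radius $m$ in its universal group with respect to the same generators. If $m,n\geq1$ and $4m\log\gamma_S(n)\leq n$, then $|B_m|\leq2\gamma_S(n)$.
\end{lemma}
\begin{proof}
Let $T_j$ be the image in the group of the set of products of at most $j$ generators of $S$. For some $j<n$ we have
\[
|T_{j+1}|/|T_j|\leq\gamma_S(n)^{1/n}\leq1+1/(2m).
\]
Put $F=T_j$. For each generator $a$ we have $|Fa^{-1}\setminus F|=|Fa\setminus F|\leq|F|/(2m)$, and so $|Fg\setminus F|\leq|F|/2$ for all $g\in B_m$. Each $g\in B_m$ therefore has at least $|F|/2$ expressions as $f^{-1}f'$ with $f,f'\in F$. Hence $|B_m|\leq2|F|$.
\end{proof}

\begin{theorem}\label{thm_super}
There is an absolute constant $\eta>0$ such that conditions \textup{(i)--(iv)} of Theorem~\ref{thm_main} are equivalent for every finitely generated semigroup $S$ with
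\[
\gamma_S(n)\leq n^{(\log\log n)^\eta}\qquad\text{for infinitely many }n.
\]
\end{theorem}
\begin{proof}
Shalom and Tao \cite[Corollary~1.10]{ST} give an absolute constant $\eta_0>0$ such that a finitely generated group is virtually nilpotent if $|B_m|\leq m^{\eta_0(\log\log m)^{\eta_0}}$ for some $m>1/\eta_0$. Put $\eta=\eta_0/2$. Take a large $n$ satisfying the hypothesis, and put $m=\lfloor\sqrt n\rfloor$. By Lemma~\ref{lem_transfer},
\[
|B_m|\leq2n^{(\log\log n)^\eta}\leq m^{\eta_0(\log\log m)^{\eta_0}}.
\]
So the universal group is virtually nilpotent. The growth of $S$ is subexponential, since $n^{-1}\log\gamma_S(n)$ converges, and Theorem~\ref{thm_main} applies.
\end{proof}

Any improvement of the gap for groups transfers in the same way. For instance, the recent preprint \cite{Approx} reports a gap of the form $\exp(\eta(\log n)^2)$ for groups. Our argument would turn this into a bound of the same form in Theorem~\ref{thm_super}, although we do not rely on it here.

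Grigorchuk's \textit{gap conjecture} predicts that a finitely generated group growing strictly more slowly than $\exp(\sqrt n)$ is virtually nilpotent. It is known to hold for residually nilpotent groups; see \cite{Grigorchuk14}.

\begin{corollary}\label{cor_gap}
Let $S$ be a finitely generated, left reversible semigroup with $\gamma_S(n)\leq\exp(n^\alpha)$ for all large $n$, where $0<\alpha<1/3$. Then either $S$ satisfies SFC, or its universal group is a counterexample to the gap conjecture. In particular, $S$ is left amenable if its universal group is residually nilpotent.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem_transfer} with $n=\lceil(4m)^{1/(1-\alpha)}\rceil$. For some constant $C$ and all large $m$, this gives $|B_m|\leq\exp(Cm^{\alpha/(1-\alpha)})$. Since $\alpha/(1-\alpha)<1/2$, the result follows from Theorem~\ref{thm_main}.
\end{proof}

In one further case we can reach the exponent $1/2$ without knowing the structure of the group.

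\begin{proposition}\label{prop_periodic}
Let $S$ be a finitely generated, left reversible semigroup which maps onto its universal group, as happens when that group is periodic. If $\liminf n^{-1/2}\log\gamma_S(n)=0$, then $S$ satisfies the Klawe condition and SFC.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm_gk}, it suffices to show that $\pi$ is injective on $M=S^1/\mathord{\cong}$. For each $a\in A$ choose $\bar a\in M$ with $\pi(a\bar a)=1$. Let $N$ be the set of $\omega\in M$ such that $\omega a\bar a\neq\omega$ for some $a\in A$.

Suppose that some right ideal $\omega M$ misses $N$. On $\omega M$ each $\bar a$ acts surjectively, and hence bijectively, so each $a$ does too. Therefore $\omega\in Ms$ for every $s\in M$. By Lemma~\ref{lem_basic}(ii), we have $\omega x=\omega y$ whenever $\pi(x)=\pi(y)$. Now Lemma~\ref{lem_basic}(iv), with $q=\omega$, shows that $\pi$ is injective.

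Otherwise the directed distance $\rho(\omega)$ from $\omega$ to $N$ is always finite. It is unbounded, by Lemma~\ref{lem_depth}, so it takes every value $j\geq0$. Choose $\omega_j$ with $\rho(\omega_j)=j$, and generators $a_1,\dots,a_j,a$ such that $a\bar a$ does not fix $\omega_ja_1\cdots a_j$. Put
\[
u_j=a_1\cdots a_j\,a\bar a\,\bar a_j\cdots\bar a_1.
\]
Then $u_j$ fixes every $\omega$ with $\rho(\omega)>j$. It does not fix $\omega_j$, by right cancellativity, because $a_1\cdots a_j\bar a_j\cdots\bar a_1$ does.

It follows that the products $u_1^{\epsilon_1}\cdots u_k^{\epsilon_k}$ with $\epsilon_j\in\{0,1\}$ are distinct: given an equality, cancel back to the last index $j$ at which the exponents differ, and apply both sides to $\omega_j$. These products have length $O(k^2)$. So $\gamma_S(Ck^2)\geq2^k$ for some $C$ and all $k$, contrary to the hypothesis.
\end{proof}

We have not been able to combine this argument with that of Theorem~\ref{thm_cancel}. Lemma~\ref{lem_steer} and Propositions~\ref{prop_persist} and~\ref{prop_sheets} all depend on a central series, and we have no substitute for them in an arbitrary group of slow growth. The following therefore remains unanswered here.

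\begin{question}
Is every finitely generated, left reversible semigroup of growth $\exp(o(\sqrt n))$ left amenable?
\end{question}

\end{document}
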